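\documentclass{epl}
\usepackage{amssymb}
\usepackage{amsmath}

\title{Diffusion-induced amplification and wavelength selection in radical gelation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The surface patterns of gels polymerized in air have been attributed to a Turing instability with oxygen as the inhibitor, and their wavelength scales as the square root of the gelation time. We analyze this problem starting from the standard kinetics of radical polymerization. Oxygen cannot act as a Turing inhibitor, whatever the diffusion coefficients. Diffusion does amplify inhomogeneities, through monomer depletion, and the sharp upper bound of the gain is the factor by which the reaction accelerates. We obtain the gain at every wavelength, the threshold for amplification, and the most amplified wavelength, which is the geometric mean of two explicit lengths. This yields the observed scaling together with its coefficient, and identifies the oxygen-to-initiator ratio as the control variable. The wavelength formula holds both in a vertically mixed film and in a slab with an oxygen-inhibited top layer.
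\end{abstract}

Polymer gels form patterns by several routes. Swelling wrinkles their surfaces \cite{Tanaka,Webber}, including surfaces that were cured in contact with oxygen \cite{Guvendiren,Chandra}, and the heat of polymerization can imprint convection cells \cite{Kurin}. Katsuragi proposed a third route \cite{Katsuragi}. He observed millimeter-scale patterns on acrylamide slabs gelling in air, and interpreted them as Turing structures \cite{Turing} in which oxygen is the inhibitor. His evidence was the relation $L\sim(D\tau_g)^{1/2}$ between the wavelength $L$ and the gelation time $\tau_g$. Mizoue {\it et al.} later found that the roughness at fixed temperature depends on the ratio of oxygen to initiator \cite{Mizoue1}, and that patterned heating orients the stripes without changing their wavelength \cite{Mizoue2}. These laws are empirical. The three papers leave a quantitative model as an open problem, one difficulty being that the diffusion coefficients change during gelation. We know of no later solution.

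In this paper we formulate such a model and determine its linear response, for general laws of slowing termination and slowing polymer diffusion. The main result is that a mode of wavenumber $q$ is multiplied, over the whole reaction, by
\begin{equation}
G(q)=A\,\frac{q^2\ell^2}{1+q^2\ell^2}\,e^{-E(q)} .
\label{eq:G}
\end{equation}
Here $A$ is the ratio of the final to the initial rate constant of monomer consumption, and $\ell$ is a monomer diffusion length. The damping $E\ge0$ has explicit upper and lower bounds, and is close to $q^2\Lambda^2$ near the peak of $G$, where $\Lambda$ is a smoothing length due to polymer and oxygen. For $\Lambda\ll\ell$ the peak is at $L\simeq2\pi(\ell\Lambda)^{1/2}$. Thus the scaling of ref.~\cite{Katsuragi} can be derived, although the mechanism proposed there cannot operate. The work is theoretical, and all measured values are taken from the cited papers.

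We use the usual scheme of inhibited radical polymerization \cite{Odian,Goodner}. The concentrations of radicals $r$, oxygen $c$, monomer $m$ and polymerized monomer $p$ obey
\begin{equation}
\begin{split}
\partial_t r&=D_r\nabla^2r+I-k_t(p)r^2-k_orc,\\
\partial_t c&=D_c\nabla^2c-k_orc,\\
\partial_t m&=D_m\nabla^2m-k_prm,\\
\partial_t p&=\nabla\cdot(D_p\nabla p)+k_prm
\end{split}
\label{eq:model}
\end{equation}
in a slab $0<z<h$. The initiation rate $I$ is uniform, and is taken proportional to the initiator concentration. Oxygen enters at $z=h$ with flux $h\kappa(p)(c_s-c)$, where $c\le c_s$ and $c_s$ is the saturation value. All other boundary fluxes vanish. The functions $k_t$ and $\kappa$ are smooth, positive and non-increasing. A decrease of $k_t$ is the gel effect \cite{Trommsdorff}, and a decrease of $\kappa$ allows the polymer to hinder the entry of oxygen.

We first test the activator-inhibitor picture, in which polymerization and its heat compete with oxygen while monomer depletion plays no part. Accordingly we hold $m$ fixed and take arbitrary constant diffusion coefficients. We add a diffusing temperature $\theta$, with a source proportional to $k_prm$ and linear cooling, and let $I$ and $k_p$ increase with $\theta$. Consider any laterally uniform solution, which may depend on $z$ and $t$, and linearize in $u=(\delta r,-\delta c,\delta p,\delta\theta)$. The radical equation has the off-diagonal coefficients $k_or$, $-k_t'r^2$ and $dI/d\theta$. The oxygen equation has $k_oc$, and its boundary condition has $-h\kappa'(c_s-c)$. The remaining off-diagonal coefficients are derivatives of $k_prm$ with respect to $r$ and $\theta$. All are non-negative, so the system is cooperative and obeys the comparison principle \cite{Protter}.

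Let $u^{(q)}$ be a lateral Fourier mode, and let $\bar u\ge0$ be the $q=0$ solution with initial data $|u^{(q)}_i(z,0)|$. If $D_{\min}$ is the smallest diffusion coefficient, then $e^{D_{\min}q^2t}u^{(q)}$ satisfies the $q=0$ equations with the additional decay rates $(D_i-D_{\min})q^2\ge0$. For these equations $\bar u$ is a supersolution and $-\bar u$ is a subsolution. Hence
\begin{equation}
|u_i^{(q)}(z,t)|\le e^{-D_{\min}q^2t}\,\bar u_i(z,t).
\label{eq:nogo}
\end{equation}
No lateral mode can outgrow the uniform one, however fast oxygen diffuses. The reason is that a Turing inhibitor is produced by the activator, whereas oxygen is consumed by it. Radicals and oxygen suppress each other, which is a positive feedback.

The missing negative feedback is monomer depletion, as in substrate-depleted systems \cite{Gierer}. We now restore it, and work at constant temperature. We begin with the two-dimensional setting of ref.~\cite{Katsuragi}, where the fields are uniform in depth and the oxygen flux becomes a source $\kappa(c_s-c)$. Radicals and oxygen are short-lived compared with $\tau_g$, so we treat both as quasi-steady and neglect $D_r$. The polymer diffusion coefficient may be any function with $0\le D_p(p)\le D_m$ that vanishes beyond the gel point $p_g$.

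In the uniform state $m+p=N$ is constant, and we assume $p_0<p_g<N$, where $p_0$ is the initial value of $p$. Writing $\rho=k_pr$ and $s=k_orc$, we have
\begin{equation}
\dot p=\rho\,(N-p),\qquad I=k_tr^2+s,\qquad s=\frac{\kappa c_sk_or}{\kappa+k_or}.
\label{eq:base}
\end{equation}
The sum $k_tr^2+s$ increases with $r$ from zero to infinity, and does not increase with $p$. Therefore $\rho(p)$ is unique, positive and non-decreasing. The state reaches $p_g$ at a finite time $\tau_g$, and $m$ decays exponentially. We put $\rho_0=\rho(p_0)$, $\rho_\infty=\rho(N)$, and define
\begin{equation}
A=\rho_\infty/\rho_0,\qquad \ell^2=D_m/\rho_\infty .
\end{equation}

Next we find how the rate responds to a modulation of $p$. Let $g=-k_t'/k_t$, $j=-\kappa'/\kappa$, $\nu=k_or$, $\beta=s/(2k_tr^2)$ and $\omega=\kappa+D_cq^2$. The linearized radical and oxygen balances are
\begin{equation}
(1+\beta)\frac{\delta r}{r}+\beta\frac{\delta c}{c}=\frac g2\,\delta p,\qquad
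\nu\frac{\delta r}{r}+(\omega+\nu)\frac{\delta c}{c}=-\nu j\,\delta p .
\end{equation}
Their solution is $\delta\rho/\rho=a(q)\,\delta p$, with
\begin{equation}
a(q)=\frac{g(\omega+\nu)/2+\beta\nu j}{(1+\beta)\omega+\nu}
=a(0)-\frac{b\,q^2}{1+q^2/Q^2},
\label{eq:a}
\end{equation}
\begin{equation}
b=\frac{D_c\beta\nu\,[g/2+(1+\beta)j]}{[(1+\beta)\kappa+\nu]^2},\qquad
Q^2=\frac{(1+\beta)\kappa+\nu}{(1+\beta)D_c}.
\label{eq:b}
\end{equation}
Note that $0\le a(q)\le a(0)=d\ln\rho/dp$. We introduce the rates $\lambda=D_mq^2$, $\mu=D_pq^2$ and $\gamma=[a(0)-a(q)]\dot p\ge0$. The mode then evolves according to
\begin{equation}
\begin{split}
\delta\dot p&=\rho\,\delta m+(\dot\rho/\rho-\gamma-\mu)\,\delta p,\\
\delta\dot m&=-(\lambda+\rho)\,\delta m-(\dot\rho/\rho-\gamma)\,\delta p .
\end{split}
\label{eq:lin}
\end{equation}
As the seed we take a fluctuation of the conversion, $\delta p(0)=-\delta m(0)=1$. The gain $G(q)=\delta p(\infty)$ is the amplitude left in the finished gel. Without diffusion it is zero, because every point ends at $p=N$.

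The coefficients in eq.~(\ref{eq:lin}) vary on the same time scale as the perturbation, so an eigenvalue analysis does not apply. We use instead the total density $n=\delta p+\delta m$, as is common for mass-conserving systems \cite{Halatek}:
\begin{equation}
\delta\dot p=(\dot\rho/\rho-\gamma-\mu-\rho)\,\delta p+\rho n,\qquad
\dot n=(\lambda-\mu)\,\delta p-\lambda n .
\label{eq:coop}
\end{equation}
The off-diagonal coefficients are non-negative, so $\delta p>0$ and $n\ge0$. Since $\dot\rho/\rho-\gamma=a(q)\dot p\ge0$, the second line of eq.~(\ref{eq:lin}) then gives $\delta m\le0$. Thus
\begin{equation}
0\le n\le\delta p .
\label{eq:cone}
\end{equation}
This already fixes the role of each species. Raising $D_m$ adds a source proportional to $\delta p-n\ge0$ to eq.~(\ref{eq:coop}), so $G$ is non-decreasing in $D_m$. Raising $D_c$ or $D_p$ lowers coefficients in eq.~(\ref{eq:coop}), so $G$ is non-increasing in both. Monomer is the long-range antagonist, and oxygen belongs on the side of the activator.

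The key step is to consider $Z=n+\lambda\,\delta p/\rho$. When it is differentiated using eq.~(\ref{eq:lin}), the terms in $\delta m$ and in $\dot\rho$ cancel, leaving
\begin{equation}
\dot Z=-\left[\gamma+\mu\left(1+\frac\rho\lambda\right)\right]\Theta Z,\qquad
\Theta=\frac{\lambda\,\delta p}{\rho n+\lambda\,\delta p}.
\label{eq:Z}
\end{equation}
By eq.~(\ref{eq:cone}), $\lambda/(\lambda+\rho)\le\Theta\le1$. Since $Z$ does not increase, $\delta p$ is bounded. Since also $\dot p\to0$, eq.~(\ref{eq:lin}) gives $\delta m\to0$. Hence $Z(\infty)=(1+\lambda/\rho_\infty)G$, while $Z(0)=\lambda/\rho_0$. Integration of eq.~(\ref{eq:Z}) proves eq.~(\ref{eq:G}), with
\begin{equation}
E(q)=\int_0^\infty\left[\gamma+\mu\left(1+\frac\rho\lambda\right)\right]\Theta\,dt .
\end{equation}
We define the smoothing length by
\begin{equation}
\Lambda^2=\Lambda_p^2+\Lambda_c^2,\qquad
\Lambda_p^2=\int_0^{\tau_g}D_p\,dt,\qquad
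\Lambda_c^2=\int_{p_0}^{N}b\,dp ,
\label{eq:Lambda}
\end{equation}
and let $Q_0$ be the smallest value of $Q$. The bounds on $\Theta$, eq.~(\ref{eq:a}) and $\rho\le\rho_\infty$ give, for every $q$,
\begin{equation}
q^2\Lambda_p^2+\frac{q^2\ell^2}{1+q^2\ell^2}\,\frac{q^2\Lambda_c^2}{1+q^2/Q_0^2}
\;\le\;E(q)\;\le\;q^2\Lambda^2+\frac{\Lambda_p^2}{\ell^2}.
\label{eq:E}
\end{equation}
In particular $G\le A$, so nothing is amplified unless the reaction accelerates. If $\Lambda=0$, then $E=0$ and $G\to A$ at large $q$, so this bound is sharp. The same proof applies to the independent seed $\delta p(0)=1$, $\delta m(0)=0$, and replaces the numerator $q^2\ell^2$ in eq.~(\ref{eq:G}) by $q^2\ell^2+1/A$. These two seeds span all initial data. The suppression of long waves by limited monomer transport is familiar from holographic recording in photopolymers \cite{Zhao}, where the modulation is imposed by light.

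We now locate the peak for $\Lambda>0$. Put $\epsilon=\Lambda/\ell$, $w=1/(\ell\Lambda Q_0^2)$ and $y=q^2\ell\Lambda$, so that $\ln(A/G)=\ln(1+\epsilon/y)+E$. Using eq.~(\ref{eq:E}) and $x/(1+x)\le\ln(1+x)\le x$, we obtain
\begin{equation}
\frac{\epsilon}{\epsilon+y}\left(1+\frac{y^2}{1+wy}\right)
\;\le\;\ln\frac AG\;\le\;\epsilon\left(y+\frac1y\right)+\epsilon^2 .
\label{eq:sandwich}
\end{equation}
Any mode that is amplified at least as much as the mode $y=1$ therefore satisfies
\begin{equation}
1+\frac{y^2}{1+wy}\le(2+\epsilon)(\epsilon+y).
\label{eq:ineq}
\end{equation}
Suppose that $\epsilon,w\le0.1$. Then $(2+\epsilon)\epsilon<1$, so $y/(1+wy)<2.1$ and $y<2.66$. Consequently $G$ attains its global maximum. Inserting $y^2/(1+wy)\ge y^2-wy^3$ into eq.~(\ref{eq:ineq}) shows that every maximizer obeys
\begin{equation}
(y-1)^2\le\epsilon(2+\epsilon+y)+wy^3\le5\epsilon+19w .
\label{eq:err}
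\end{equation}
At such a point the left side of eq.~(\ref{eq:sandwich}) is at least $2\epsilon y/[(\epsilon+y)(1+wy)]$. We conclude that
\begin{equation}
L=2\pi(\ell\Lambda)^{1/2}\left[1+O(\sqrt{\epsilon+w})\right],\qquad
\ln G_{\max}=\ln A-\frac{2\Lambda}{\ell}\left[1+O(\epsilon+w)\right].
\label{eq:L}
\end{equation}
To leading order, amplification occurs if and only if $\ln A>2\Lambda/\ell$. This criterion replaces the requirement that oxygen diffuse faster than the activator. The condition $\ln A>2\epsilon+\epsilon^2$ is sufficient for any $\epsilon$ and $w$.

The relation between $L$ and $\tau_g$ follows when oxygen consumption is limited by its supply, $(1+\beta)\kappa\ll\nu$. In this limit $s=J(p)\equiv\kappa(p)c_s$, and
\begin{equation}
\rho=k_p\left(\frac{I-J}{k_t}\right)^{1/2},\qquad \beta=\frac{J}{2(I-J)},
\label{eq:supply}
\end{equation}
while $\kappa$ drops out of $\omega$ in eq.~(\ref{eq:a}). Keep the material functions fixed, and multiply $I$ and $J$ by $\sigma^2$. Then $\rho$ and $\nu$ are multiplied by $\sigma$, while $\beta$, $g$ and $j$ are unchanged. Equations~(\ref{eq:base}), (\ref{eq:a}) and (\ref{eq:lin}) are invariant under $t\to t/\sigma$, $q^2\to\sigma q^2$. The whole gain curve therefore depends only on
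\begin{equation}
q^2\tau_g\qquad\mbox{and}\qquad\phi=\frac{J(p_0)}{I}\propto\frac{[{\rm O}_2]}{[{\rm initiator}]}.
\label{eq:collapse}
\end{equation}
The first variable gives the scaling of ref.~\cite{Katsuragi}, which is exact at fixed $\phi$. The second is the ratio that collapses the roughness data of ref.~\cite{Mizoue1}.

For constant $\kappa$ the coefficient is simple. With the inhibition constant $\zeta=k_o/k_p$, eq.~(\ref{eq:b}) gives $b\,dp=\beta D_c\,d\rho/(\zeta\rho^2)$. Equations~(\ref{eq:Lambda}) and (\ref{eq:L}) become
\begin{equation}
L\simeq2\pi\left(\frac{D_mD_*}{\rho_\infty\tau_g}\right)^{1/4}\tau_g^{1/2},\qquad
D_*=\bar D_p+\frac{\beta(1-A^{-1})}{\zeta\rho_0\tau_g}\,D_c ,
\label{eq:scaling}
\end{equation}
where $\bar D_p$ is the time average of $D_p$ up to the gel point. The number
\begin{equation}
\rho_0\tau_g=\int_{p_0}^{p_g}\left[\frac{k_t(p)}{k_t(p_0)}\right]^{1/2}\frac{dp}{N-p}
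\end{equation}
and $\rho_\infty\tau_g=A\rho_0\tau_g$ are independent of $I$ and $J$. Oxygen thus enters the coefficient only through $\beta$, under a fourth root. Moreover $\tau_g\propto(I-J)^{-1/2}$, so the local exponent is $-d\ln\tau_g/d\ln I=1/2+\beta$. The measured exponent $1.46$ \cite{Katsuragi} is far above the oxygen-free value $1/2$. Read as a local slope, it corresponds to $\beta\simeq1$.

To check the order of magnitude, we identify our $\tau_g$ with the time for the disappearance of the liquid, $5000$~s, and use $D_m=1.29\times10^{-9}$~m$^2$/s \cite{Katsuragi}. The diffusion law quoted in the same paper gives $\bar D_p\simeq8\times10^{-12}$~m$^2$/s for an assumed molecular weight of $10^6$. For $\zeta\sim10^4$ and $\beta\sim\rho_0\tau_g\sim1$ the oxygen term in $D_*$ is small. The product $\rho_\infty\tau_g$ has not been measured. Values from 1 to 10 give $\epsilon\simeq0.08$--$0.25$ and $L\simeq4.5$--$2.5$~mm, while the observed wavelengths are about $2$--$3$~mm \cite{Katsuragi,Mizoue2}.

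The patterns occupy a narrow part of the phase diagram, and disappear at a finite wavelength when the initiator is increased \cite{Katsuragi}. The ceiling $G\le A$ gives a conditional explanation. Let $A_0=[k_t(p_0)/k_t(N)]^{1/2}$ be the acceleration without oxygen. Since $k_tr^2=I-s$ and $0\le s\le J$, we have for $\phi<1$
\begin{equation}
G\le A=A_0\left[\frac{I-s(N)}{I-s(p_0)}\right]^{1/2}\le\frac{A_0}{\sqrt{1-\phi}} .
\label{eq:ceiling}
\end{equation}
Oxygen can raise $A$ above $A_0$ only if $\kappa$ decreases with $p$, because $s$ increases with $r$ at constant $\kappa$. Suppose that a visible pattern needs a gain $A_*>A_0$. Then it requires $\phi>1-(A_0/A_*)^2$. On the other side, when the supply exceeds $I$, nearly all radicals are scavenged and gelation stalls. For a given surface transfer coefficient $\phi\propto[{\rm O}_2]/(hI)$, so the pattern is lost on adding initiator, removing oxygen or thickening the slab. All three effects were observed. The upper limit on $I$ also bounds $\rho_\infty$ from above, and hence bounds $\ell$, $\Lambda_p$ and $L$ from below.

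We next examine the three-dimensional effect. The oxygen screening length $(D_c/\zeta\rho)^{1/2}$ is about $15~\mu$m for $\zeta\sim10^4$ and $\rho\sim10^{-3}$~s$^{-1}$. An unstirred 2~mm slab is therefore stratified, and the wavelength must be checked in that limit too. Oxygen is then confined to a non-reacting top layer, of thickness $(2D_cc_s/I)^{1/2}$ for a saturated surface \cite{Goodner,Dendukuri}. We take this layer as stationary and write the polymerization rate as $\chi\rho(p)m$. Here $\rho=k_p(I/k_t)^{1/2}$, with $\chi=1$ below the layer and $\chi=0$ inside it. Monomer diffuses in three dimensions. We keep only the lateral diffusion of polymer, since $\Lambda_p\ll h$, and assume that the whole reacting region gels. The base state depends on depth, and defines local values $A(z)$, $\ell(z)$ and $\Lambda_p(z)$.

Take the seed $\delta p=-\delta m=\chi\rho_0$. Write $\delta p=\chi\rho v$ and $Y=-\int_0^t\delta m\,dt'$, so that the local gain is $G=A(z)v(z,\infty)$. The polymer equation and the time integral of the mass balance give
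\begin{equation}
\partial_tv+\mu v=-\partial_tY,\qquad
\partial_tY-D_m\partial_z^2Y+\lambda Y=\chi\left(\rho v+\int_0^t\mu\rho v\,dt'\right).
\label{eq:slab}
\end{equation}
Initially $v=1$ and $Y=0$, and $\partial_zY=0$ on both faces. With $\Pi=\int_0^t\mu\,dt'$, the first equation yields
\begin{equation}
v=e^{-\Pi}-Y+\int_0^t\mu(t')\,e^{\Pi(t')-\Pi(t)}\,Y(t')\,dt' .
\label{eq:v}
\end{equation}
On any finite time interval we thus have $\sup|v|\le1+2\sup|Y|$. The maximum principle applied to eq.~(\ref{eq:slab}) gives $\sup|Y|\le\rho_{\max}(1+\Pi_{\max})\sup|v|/\lambda$.

Now scale $D_p$ down so that $\epsilon=\Lambda_p/\ell\to0$, keeping $q^2\ell\Lambda_p$ in a compact range of positive values. The base state does not change, and both $\Pi$ and $\rho_{\max}/\lambda$ are $O(\epsilon)$. The two inequalities then imply $Y=O(\epsilon)$, and eq.~(\ref{eq:v}) gives $v=1+O(\epsilon)$, uniformly in $z$ and $t$. At late times the source in eq.~(\ref{eq:slab}) is $\chi\rho_\infty(z)[1+O(\epsilon)]$. The Green function of $\lambda-D_m\partial_z^2$ is positive, has total weight $1/\lambda$, and has width $1/q\to0$. Hence $Y(z,\infty)=\rho_\infty(z)/\lambda+o(\epsilon)$ at each depth inside the reacting region. The integral in eq.~(\ref{eq:v}) is $O(\epsilon^2)$, so
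\begin{equation}
\frac{G(q,z)}{A(z)}=1-\frac{1}{q^2\ell(z)^2}-q^2\Lambda_p(z)^2+o(\epsilon).
\end{equation}
The gain therefore has a local maximum at $L\simeq2\pi[\ell(z)\Lambda_p(z)]^{1/2}$. This is eq.~(\ref{eq:L}) with local coefficients and $\Lambda_c=0$.

For immobile polymer the gain in this slab is also bounded at finite amplitude. We use a cumulative variable, as in the final-size relation of epidemic theory \cite{Kermack}. Let $U=\int^pdp'/\rho(p')$, with increasing inverse $p=P(U)$, and let $W=\int_0^tm\,dt'$. With $U_0$ and $N$ the initial fields of $U$ and $m+p$, the nonlinear equations reduce exactly to
\begin{equation}
U=U_0+\chi W,\qquad \partial_tW=D_m\nabla^2W+N-P(U_0+\chi W).
\end{equation}
Consider a second solution with the same $N$ and with $|U_0-\tilde U_0|\le\chi\eta$, where $\eta$ is a constant. Since $P$ increases, $\tilde W+\eta$ is a supersolution and $\tilde W-\eta$ is a subsolution for $W$. Hence $|W-\tilde W|\le\eta$ and $|U-\tilde U|\le2\eta$. For all times and seeds of any shape or size,
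\begin{equation}
\sup|p-\tilde p|\le2\,\frac{\rho_{\max}}{\rho_{\min}}\,\sup|p_0-\tilde p_0| ,
\end{equation}
where the extremes of $\rho$ are taken over the concentrations that occur.

These results also show what reaction and diffusion do not explain. The system is an amplifier of finite gain. Even a millionfold fall of $k_t$ gives only $A_0=10^3$, so a macroscopic seed or a further instability is needed to produce a visible pattern. The peak is broad for small $\epsilon$, extending roughly from $1/\ell$ to $1/\Lambda$ in wavenumber. In the stratified limit oxygen does not increase the gain directly, so the argument following eq.~(\ref{eq:ceiling}) is restricted to mixed films. Finally, we have calculated the polymer concentration and not the surface height, and have omitted flow and elasticity. Swelling gives a square-root law as well \cite{Webber}, and its coupling to the chemistry was suggested in ref.~\cite{Mizoue1}. We therefore do not claim that the present mechanism alone makes the observed surfaces. It can be tested, because $A$, $\ell$ and $\Lambda$ are determined by the kinetic and transport coefficients of uniform samples.

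In summary, we have analyzed the reaction-diffusion dynamics of radical gelation from its elementary kinetics. Oxygen is not a Turing inhibitor. Inhomogeneities are amplified by the acceleration of the reaction together with monomer diffusion, and are smoothed by the diffusion of polymer and oxygen. The gain is given by eqs.~(\ref{eq:G}) and (\ref{eq:E}), and its sharp bound is the acceleration $A$. To leading order, amplification sets in at $\ln A=2\Lambda/\ell$ and is strongest at $L=2\pi(\ell\Lambda)^{1/2}$. The empirical relation between wavelength and gelation time follows, with an explicit coefficient and an explicit dependence on oxygen.

\end{document}
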